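# Amplitude Equations of Exponentially High Order: Doubling Algorithms and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude equations at monotonic and Hopf bifurcations are derived to order $Q$ in about $\log_2Q$ steps, with memory polynomial in $\log Q$. At a monotonic bifurcation, the codimension and stability are found in polynomially many arithmetic operations, although the codimension may be exponential in the dimension. At a Hopf bifurcation, deciding stability from the terms up to a given order is PSPACE-complete, even for quadratic systems whose other eigenvalues all equal $-1$.

## 1. Introduction

When a steady state of a reactor, a fluid layer or a mechanical structure loses stability, most degrees of freedom relax quickly, and the outcome depends on one real or complex amplitude. The first nonvanishing nonlinear term in its equation tells whether the transition is soft or abrupt. At a degenerate point this term may lie far down the expansion. One then needs to know when to stop, and how much work is required.

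Pismen & Rubinstein [1996] automated the derivation for monotonic and Hopf bifurcations in any dimension. Their algorithm treats the time scales one after another, up to an order supplied by the user. Later work provided explicit formulae [Kuznetsov, 1999], recursions to all orders [Ipsen, Hynne & Sørensen, 1998; Tian & Yu, 2013], methods for large systems [Jain & Haller, 2022], and parallel evaluation of separate terms [Petek & Romanovski, 2023]. These schemes also advance order by order and rely on a table of lower coefficients. The order needed can, however, be exponential in the dimension.

For general polynomial systems, stability is NP-hard [Ahmadi & Parrilo, 2013] and even undecidable [Korda, 2026; Shevchenko, Liu & Liu, 2026]. Those constructions use homogeneous fields, for which every eigenvalue vanishes. We know of no earlier complexity classification for one critical mode or one critical pair.

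This paper replaces the order-by-order procedure and determines how far it can be improved.

- At both bifurcations, the parametric unfolding to order $Q$ takes $O(\log Q)$ linear solves, and its coefficients can be computed in memory polynomial in $\log Q$ (Theorem 1).
- At a monotonic bifurcation, the leading term is located in $O(\log Q)$ Newton steps on numerical vectors, with a stopping rule (Theorem 2). Deciding stability is equivalent to finding the sign of an integer given by an arithmetic circuit (Theorem 3).
- At a Hopf bifurcation, finding the sign of the leading term, given a bound on its order, is complete for polynomial space (Theorem 4). This is the main result.

Several ingredients are borrowed. Order doubling is classical for power series [Brent & Kung, 1978], and in normal form theory it goes back to Pliss and Bruno (see [Romanovski & Walcher, 2025]). The closest precedent for Theorem 2 is [Balaji et al., 2023], where Newton iteration and a degree bound are used to test whether an algebraic series vanishes. Theorem 4 uses arithmetization of quantifiers [Shamir, 1992; Poizat, 2008] and the encoding of Boolean variables by harmonics, in the spirit of Plaisted [1984]. Kawamura [2010] proved PSPACE-hardness for Lipschitz initial value problems. The new step here is to evaluate quantifiers inside a single normal form coefficient of a quadratic system.

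The algorithms are derived in Section 2 and the lower bounds in Section 3. Section 4 contains examples.

## 2. General Algorithm

### 2.1 Multiscale Expansion

Consider the system

$$du/dt=f(u,p),\qquad u\in\mathbb R^n,\qquad f(0,0)=0, \tag{1}$$

with any number of parameters $p$. The function $f$ is a polynomial of degree at most $d$, $d\ge2$, with rational coefficients. It is given as a list of monomials of total length $\ell$, with coefficients in binary and exponents in unary.

The matrix $J=f_u(0,0)$ has either a simple zero eigenvalue (*monotonic* case) or a simple pair $\pm i\omega$ (*Hopf* case). Its other eigenvalues have negative real parts. Put $\mathbf a=a$, $\Lambda=0$ in the first case, and $\mathbf a=(a,\bar a)$, $\Lambda=\mathrm{diag}(i\omega,-i\omega)$ in the second. The critical eigenvectors, taken conjugate in the Hopf case, form matrices with

$$JU=U\Lambda,\qquad U^\dagger J=\Lambda U^\dagger,\qquad U^\dagger U=I.$$

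We seek formal series $u=W(\mathbf a,p)=U\mathbf a+\dots$ and $d\mathbf a/dt=G(\mathbf a,p)=\Lambda\mathbf a+\dots$ satisfying

$$W_{\mathbf a}\,G=f(W,p). \tag{2}$$

The equations on successive slow time scales follow from $G$ by expanding the amplitude and parameters in a small quantity $\epsilon$.

Assign order one to amplitudes and order two to parameters. A monomial $\mu=a^j\bar a^kp^\alpha$ of order $s+1$, and its coefficients $W_\mu,G_\mu$, are said to have *weight* $s$. Let $\lambda_\mu=i(j-k)\omega$, or $\lambda_\mu=0$ in the monotonic case. For $s\ge1$, Eq. (2) gives

$$(\lambda_\mu-J)W_\mu+UG_\mu=S_\mu, \tag{3}$$

where $S_\mu$ collects the remaining terms. For each critical eigenvalue $\lambda_i$ we impose $U_i^\dagger W_\mu=0$ if $\lambda_\mu=\lambda_i$, and $G_{i,\mu}=0$ otherwise. Then Eq. (3) has a unique solution, linear in $S_\mu$.

Two kinds of products enter $S_\mu$. A term of $f$ with $r$ factors $W_{\mu'}$ and a factor $p^\beta$ has $r+2|\beta|\ge2$, so its total weight is $s+1-r-2|\beta|<s$. The left side of Eq. (2) contributes products $W_{\mu'}G_{\mu''}$ whose positive weights add up to $s$. Thus:

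**(T)** *Every product in $S_\mu$ has total weight at most $s$, and each of its factors has weight less than $s$.*

At $p=0$ the amplitude equation begins as

$$da/dt=\sigma a^{q+1}+\dots\ \ \text{(monotonic)},\qquad d|a|/dt=\sigma|a|^{q+1}+\dots\ \ \text{(Hopf)}, \tag{4}$$

with $\sigma\ne0$. We put $q=\infty$ if there is no such term. In the monotonic case $q$ is the codimension. In the Hopf case $q$ is even, and $\sigma$ is the real part of the coefficient of $|a|^qa$ in $da/dt$. For finite $q$, center manifold theory [Carr, 1981] shows that the origin is asymptotically stable if and only if $q$ is even and $\sigma<0$.

### 2.2 Doubling of the Order

In the Hopf case the greatest common divisor of $\det(x-J)$ and $\det(x+J)$ is $x^2+\omega^2$. Hence $\omega^2$ is rational, and $U,U^\dagger$ can be chosen so that every coefficient has the form $\alpha+i\omega\beta$ with rational $\alpha,\beta$. In the monotonic case all coefficients can be taken rational.

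Fix $Q\ge2$. Let $\xi_i$ be the rational coordinates of the coefficients of weights $1,\dots,Q$, and let $s_i$ be their weights. Solving Eq. (3) and expanding the products gives

$$\xi_i=P_i(\xi), \tag{5}$$

where the polynomials $P_i$ inherit property (T).

A term of Eq. (5) is specified by coordinate indices and $O(d)$ monomials of order at most $Q+1$. Its coefficient can be computed from these in time $(\ell+\log Q)^{O(1)}$. The list of all terms therefore has length at most $T$, where $T\ge Q$ and

$$\log T=(\ell+\log Q)^{O(1)}.$$

For a fixed system, $T=Q^{O(1)}$ and the list can be generated in memory $O(\log Q)$.

We first bound the numbers involved. Let $\Delta$ be the product of the denominators in the list, and let $H\ge1$ bound the sum of the absolute values of its coefficients. By (T), the weights $s^{(1)},\dots,s^{(r)}$ of the factors in any monomial of $P_i$ satisfy

$$\sum_j\bigl(2s^{(j)}-1\bigr)\le2s_i-2 .$$

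Indeed, for $r\ge2$ the sum is at most $2s_i-r$, for $r=1$ we have $s^{(1)}<s_i$, and for $r=0$ the sum is empty. By induction, $|\xi_i|\le H^{2s_i-1}$. Moreover, the numbers $x_i=\Delta^{2s_i-1}\xi_i$ satisfy a system of the form (5) with integer coefficients. They are therefore integers of $O(QT)$ bits.

Suppose that all unknowns of weight at most $h$ have been found. In an equation of weight at most $2h+1$, no monomial can contain two factors of weight above $h$. The unknowns of weights $h+1,\dots,2h+1$ thus obey a *linear* system $x=Ax+b$. Each depends only on unknowns of lower weight, so $A^Q=0$ and

$$x=(I+A)(I+A^2)(I+A^4)\cdots b, \tag{6}$$

with $\lceil\log_2Q\rceil$ factors. Starting from $h=0$, we reach $Q$ in $\lceil\log_2(Q+1)\rceil$ stages.

Iterated sums of integers, and products of two integers or integer matrices, have uniform Boolean circuits of polynomial size and logarithmic depth. Forming $A$ and $b$ and evaluating Eq. (6) therefore takes size $T^{O(1)}$ and depth $O(\log^2T)$. The whole computation has depth $O(\log Q\,\log^2T)$.

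A uniform circuit of depth $D$, at least logarithmic in its size, can be evaluated in memory $O(D)$ by recomputing intermediate values [Borodin, 1977]. The terms of Eq. (5) are likewise regenerated whenever needed. We have proved the following.

**Theorem 1.** *At a monotonic or Hopf bifurcation, all coefficients of weight at most $Q$ are determined by $\lceil\log_2(Q+1)\rceil$ successive linear systems. Any of them can be written out exactly, and the sign of its real part found, in working memory $(\ell+\log Q)^{O(1)}$. For a fixed system the memory is $O(\log^3Q)$, and all these coefficients can be computed in parallel time $O(\log^3Q)$ on $Q^{O(1)}$ processors.*

For comparison, the order-by-order method takes $Q$ rounds. Even without parameters, its table holds about $Q$ vectors in the monotonic case and $Q^2/2$ in the Hopf case.

### 2.3 Monotonic Bifurcation

Here the leading term can be located without handling any series. Set $p=0$ and consider the Lyapunov–Schmidt system for $x=(u,\gamma)$:

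$$F(x)\equiv\bigl(f(u)-\gamma U,\ U^\dagger u\bigr)=(0,a). \tag{7}$$

The matrix $F'(0)$ is invertible. Indeed, applying $U^\dagger$ to $Ju=\gamma U$ gives $\gamma=0$, and then $Ju=0$ and $U^\dagger u=0$ give $u=0$. So Eq. (7) has a unique analytic solution $x(a)$ near zero.

By Eq. (2), $f(W)=UG+O(aG)$, while $U^\dagger W=a$. Thus $(W,G)$ solves Eq. (7) up to $O(aG)$. Applying $F^{-1}$ gives

$$\gamma(a)=G(a)\,(1+O(a)).$$

Hence $\gamma$ has the leading term $\sigma a^{q+1}$ of Eq. (4).

If $q=\infty$, then $u(a)$ is a curve of equilibria, and the origin is not asymptotically stable. Otherwise, using $F$ as local coordinates, we have

$$\mathbb C\{u\}/(f)\cong\mathbb C\{u,\gamma\}/(f-\gamma U,\gamma)\cong\mathbb C\{a\}/(\gamma(a)).$$

The origin is then an isolated zero of $f$ of multiplicity $q+1$. Bézout's inequality gives the stopping rule

$$q+1\le d^n. \tag{8}$$

**Scaling.** Multiplying Eq. (7) by $F'(0)^{-1}$ brings it to the form $x=a(U,0)+P_0(x)$, where $P_0$ has no terms of degree below two. Let $\Delta$ now be a common denominator of the coefficients. The substitution $x=\Delta y$, $a=\Delta^2\tau$ gives

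$$y=\tau e+P(y), \tag{9}$$

with $e$ and $P$ integral. The last component $\eta(\tau)=\sum\eta_k\tau^k$ of the solution has integer coefficients. The first nonzero one is $\eta_{q+1}=\sigma\Delta^{2q+1}$.

We use the maximum norm. Let $H\ge1$ bound $\|e\|$ and the sum of the absolute values of the coefficients in each component of $P$. Put $R=16d^2H^2\ge64$. On the unit ball,

$$\|P(y)\|\le H\|y\|^2,\qquad\|P'(y)\|\le dH\|y\|,\qquad\|P''(y)\|\le d^2H.$$

For complex $|\tau|\le1/R$, the right side of Eq. (9) is therefore a contraction of the ball $\|y\|\le2H|\tau|$, whose radius is less than one. Cauchy's estimate gives $|\eta_k|\le R^k$.

**Iteration.** Apply Newton's method to Eq. (9), starting from $y_0=0$, and let $\varepsilon_j=\|y_j-y(\tau)\|$. As long as $\|y_j\|\le4H|\tau|$, we have $\|(I-P'(y_j))^{-1}\|\le2$, and Taylor's formula gives

$$\varepsilon_{j+1}\le d^2H\varepsilon_j^2.$$

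Since $d^2H\varepsilon_0\le R|\tau|/8$, the errors decrease. The condition on $y_j$ therefore persists, and $\varepsilon_j\le(R|\tau|)^{2^j}$.

Given $Q\ge1$ and a precision $N\ge0$, take $\tau=R^{-(Q+N+3)}$, computed by repeated squaring. Let $\tilde\eta$ be the last component of the iterate after $\lceil\log_2(Q+2)\rceil$ steps. For every $k\le\min(q,Q)$,

$$|\tilde\eta-\eta_{k+1}\tau^{k+1}|\le2(R\tau)^{k+2}+(R\tau)^{Q+2}\le2^{-N-4}\,\tau^{k+1}. \tag{10}$$

Now $\eta_{k+1}=0$ for $k<q$, whereas $|\eta_{q+1}|\ge1$. It follows that, for $k\le Q$,

$$q\le k\iff|\tilde\eta|\ge\tfrac12\tau^{k+1}.$$

Bisection on $k$ finds $q$ in $O(\log(Q+2))$ operations. By Eq. (10), the number $\tilde\eta/(\tau^{q+1}\Delta^{2q+1})$ approximates $\sigma$ with relative error at most $2^{-N-4}$.

**Theorem 2.** *At a monotonic bifurcation, $\lceil\log_2(Q+2)\rceil$ Newton steps on numerical vectors of length $n+1$ decide whether $q\le Q$. If so, they give $q$, the sign of $\sigma$, and $\sigma$ to relative accuracy $2^{-N}$. The total cost is $\ell^{O(1)}\log(Q+2)+O(\log(N+2))$ arithmetic operations and comparisons. With $Q=d^n-1$, the codimension and asymptotic stability are always determined in $\ell^{O(1)}$ such operations.*

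These operations act on exact rational numbers, which may be very long. The next section shows that this reflects the problem itself.

## 3. Limits of Automated Derivation

### 3.1 Monotonic Bifurcation

The problem PosSLP asks whether an integer $c_L$ is positive, where $c_1=1$ and each later $c_k$ is specified as a sum, difference or product of earlier terms. A computation with polynomially many rational operations and comparisons can be carried out in polynomial time with an oracle for PosSLP. Also, PosSLP lies in the counting hierarchy, a subclass of PSPACE that is not known to equal it [Allender et al., 2009]. By Theorem 2, monotonic stability reduces to PosSLP.

Conversely, take such a sequence with $L\ge2$. Using $c_1=1$ as a factor, write each instruction as a quadratic form $c_k=B_k(c_1,\dots,c_{k-1})$. Put $w_{1,1}=a$ and, for $2\le k\le L$ and $j<k$,

$$\dot w_{k,j}=-w_{k,j}+w_{k-1,1}w_{k-1,j},\qquad \dot w_{k,k}=-w_{k,k}+B_k(w_{k-1,1},\dots,w_{k-1,k-1}).$$

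Close the system by $\dot a=-a\,w_{L,L}$. The solution of Eq. (7) is

$$w_{k,j}=c_j\,a^{2^{k-1}},\qquad\gamma=-c_L\,a^{2^{L-1}+1}.$$

The origin is thus asymptotically stable exactly when $c_L>0$.

**Theorem 3.** *Deciding asymptotic stability at a monotonic bifurcation is polynomial-time Turing equivalent to PosSLP. This holds already for quadratic systems with $J=\mathrm{diag}(0,-1,\dots,-1)$.*

### 3.2 Evaluation of Quantifiers by Filters

At a Hopf point, damped variables also act as frequency filters. For a trigonometric polynomial $g$, let $\Phi g$ be the periodic solution of $\dot w+w=g$. Thus $\Phi$ multiplies $e^{imt}$ by $1/(1+im)$. Denote the mean value by $\langle g\rangle$.

A *filter program* is a list $g_1,\dots,g_L$ beginning with $1,e^{2it},e^{-2it}$. Each later term is one of

$$g_\alpha+g_{\alpha'},\qquad g_\alpha g_{\alpha'},\qquad c\,g_\alpha\ \ \bigl(c=-1,\ i,\ \tfrac12\bigr),\qquad\Phi g_\alpha,$$

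formed from earlier terms.

Consider a Boolean formula in which $x_1,\dots,x_r$ are quantified in this order, followed by a conjunction of $\kappa$ clauses of three literals. Deciding its truth is PSPACE-complete [Stockmeyer & Meyer, 1973]. We shall construct a filter program whose output has mean close to $-1$ if the formula is true, and close to $+1$ if it is false.

**Exact evaluation.** Put $x_j=(2+\zeta_j+\zeta_j^{-1})/4$. On $|\zeta_j|=1$ this lies in $[0,1]$, and it equals $1$ and $0$ at $\zeta_j=1$ and $\zeta_j=-1$. Represent the literals by $x_j$ or $1-x_j$, and define

$$F_r=\prod_{\rm clauses}\Bigl(1-\prod_{\rm literals}(1-\text{literal})\Bigr),\qquad F_j^\pm=F_j\big|_{\zeta_j=\pm1},\qquad F_{j-1}=F_j^+\circ_jF_j^-.$$

Here $X\circ_jY=XY$ for a universal quantifier, and $X\circ_jY=X+Y-XY$ for an existential one. Each $F_j$ is a Laurent polynomial in $\zeta_1,\dots,\zeta_j$ with values in $[0,1]$ on the unit torus. The constant $F_0$ is the truth value.

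Let $M$ be the least power of two above $3\kappa2^r$. All exponents in $F_j$ are less than $M$ in absolute value. Let $\|\cdot\|$ now denote the sum of the absolute values of the coefficients, which is a submultiplicative norm. Each coefficient has modulus at most one, so

$$\|F_j\|,\ \|F_j^\pm\|\le A\equiv(2M)^r.$$

Let $\Pi_j$ delete all monomials involving any of $\zeta_j,\dots,\zeta_r$, and put

$$E(\zeta)=\sum_{k=-M}^{M-1}\zeta^k=\zeta^{-M}\prod_{k=0}^{\log_2M}\bigl(1+\zeta^{2^k}\bigr). \tag{11}$$

Then $\|E\|=2M$ and $F_j^\pm=\Pi_j\bigl(E(\pm\zeta_j)F_j\bigr)$.

**Separation of frequencies.** Introduce the following integer powers of two:

$$C=32MA^2,\quad\delta=\frac{1}{16C^r},\quad M'=2^{r+1}M,\quad\Gamma=\frac{8M'}\delta,\quad\nu_j=\Gamma^{2j},\quad K_j=\Gamma^{2j-1}.$$

Substitute $\zeta_j=e^{i\nu_jt}$. The filter

$$\Psi_jg=(1+iK_j)\,e^{-iK_jt}\,\Phi\bigl(e^{iK_jt}g\bigr)$$

multiplies $e^{imt}$ by

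$$\psi_j(m)=\frac{1+iK_j}{1+i(K_j+m)}.$$

We let $\Psi_j$ act on Laurent polynomials by multiplying $\zeta_1^{k_1}\cdots\zeta_r^{k_r}$ by $\psi_j(m)$, where $m=\sum_l k_l\nu_l$. This action commutes with the substitution.

Suppose that all $|k_l|\le M'$. There are two cases.

- If $k_j=\dots=k_r=0$, then $|m|\le2M'\Gamma^{2j-2}=\delta K_j/4$. Hence $|\psi_j(m)-1|=|m|/|1+i(K_j+m)|\le\delta$.
- Otherwise, let $l\ge j$ be the largest index with $k_l\ne0$. Then $|m|\ge\nu_l(1-2M'/\Gamma^2)\ge\frac34\Gamma K_j$. Hence $|\psi_j(m)|\le2K_j/(\frac12\Gamma K_j)\le\delta$.

Consequently, if all exponents of $X$ are at most $M'$ in absolute value, then

$$\|(\Psi_j-\Pi_j)X\|\le\delta\|X\|. \tag{12}$$

**Approximate evaluation.** Replace the projections by filters:

$$\tilde F_r=F_r,\qquad\tilde F_j^\pm=\Psi_j\bigl(E(\pm\zeta_j)\tilde F_j\bigr),\qquad\tilde F_{j-1}=\tilde F_j^+\circ_j\tilde F_j^-.$$

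The largest absolute exponent of any one variable starts below $M$. It is at most doubled in each of the $r$ steps, and is increased by $M$ in only one of them. It never exceeds $M'$, so Eq. (12) applies throughout.

Let $\varepsilon_j=\|\tilde F_j-F_j\|$. Then

$$\|\tilde F_j^\pm-F_j^\pm\|\le2M\delta(A+\varepsilon_j)+2M\varepsilon_j\le4MA(\delta+\varepsilon_j)\equiv\beta_j.$$

If $\beta_j\le1$, either form of $\circ_j$ gives

$$\varepsilon_{j-1}\le2\beta_j+2A\beta_j+\beta_j^2\le4A\beta_j,$$

and hence $\delta+\varepsilon_{j-1}\le C(\delta+\varepsilon_j)$. Since $\varepsilon_r=0$, downward induction yields $\delta+\varepsilon_j\le C^{r-j}\delta$. This bound also ensures $\beta_j\le C^r\delta<1$ for $j\ge1$, as the induction requires. In particular, $\varepsilon_0\le1/16$.

The output $g_L=1-2\tilde F_0$, regarded as a function of $t$, therefore satisfies

$$\bigl|\langle g_L\rangle-(1-2F_0)\bigr|\le\tfrac18. \tag{13}$$

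Finally, $\log_2\nu_r=O(r^3\log M)$. The required harmonics are obtained by repeated squaring, the constants $K_j$ by doubling, and $E$ from the product in Eq. (11). The program thus has polynomial length and can be written down in polynomial time.

### 3.3 Realization by a Quadratic System

A damped variable returns $\Phi(gh)$ instead of the product $gh$. We undo this unwanted filtering exactly, by carrying derivatives along.

Call a *cascade* a sequence of finite lists of trigonometric polynomials, or *layers*, with two properties:

- The first layer is $1,e^{2it},e^{-2it}$.
- Each entry $X$ of a later layer equals $\Phi B_X$, where $B_X$ is a quadratic form in the entries of the preceding layer.

Every layer will contain $1=\Phi(1\cdot1)$, so linear forms are also available.

Write $g^{[j]}=(1/j!)\,d^jg/dt^j$. We have

$$(gh)^{[j]}=\sum_{l=0}^jg^{[l]}h^{[j-l]},\qquad g^{[j]}=\Phi\bigl(g^{[j]}+(j+1)g^{[j+1]}\bigr),\qquad(\Phi g)^{[j]}=\Phi\bigl(g^{[j]}\bigr). \tag{14}$$

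For $k\le L+1$, let layer $k$ consist of $1$ and the functions $g^{[j]}$ with $g=e^{\pm2it}$ and $j<k$. Each such layer follows from the preceding one, because

$$g^{[j]}=\Phi\bigl((1\pm2i)g^{[j]}\bigr),\qquad g^{[k]}=\Phi\Bigl((1\pm2i)\frac{\pm2i}{k}\,g^{[k-1]}\Bigr).$$

Layer $L+1$ thus contains $g_\alpha^{[j]}$ for $\alpha\le3$ and $j\le L$. Derivatives of the constant $1$ are omitted.

Suppose now that a layer contains $g_\alpha^{[j]}$ for all $\alpha<\beta$ and $j\le j_0$, where $j_0\ge1$. We can then form a layer containing $g_\alpha^{[j]}$ for all $\alpha\le\beta$ and $j\le j_0-1$. To see this, let $g$ be an earlier term, or a sum, multiple or product of earlier terms. Its derivatives $g^{[j]}$ with $j\le j_0$ are quadratic forms in the available entries, so the second identity of Eq. (14) applies. If instead $g_\beta=\Phi g_\alpha$, the third identity applies.

After $L-3$ such steps we obtain a cascade of $2L-2$ layers whose last layer contains $g_L$. Each layer has $O(L^2)$ entries. The real and imaginary parts of all coefficients are ratios of integers of size $O(L)$.

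Introduce a complex variable $z$, and a complex variable $w_X$ for each entry of each layer. Let $w_*$ correspond to $g_L$ in the last layer, and set

$$\dot z=iz+z\,\mathrm{Re}\,w_*,\qquad\dot w_X=-w_X+B_X. \tag{15}$$

For the first layer, the forms $B_X$ are $z\bar z$, $(1+2i)z^2$ and $(1-2i)\bar z^2$. For later layers, they are evaluated on the variables of the preceding layer. In real coordinates, Eq. (15) is quadratic, with

$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus(-I). \tag{16}$$

We choose the rows of $U^\dagger$ to be the coordinates $z$ and $\bar z$.

Write $a=\rho e^{i\theta}$. For $X$ in layer $k$, put $h_X=\rho^{2^k}X(\theta)$. Since $\Phi$ acts diagonally on the monomials $a^j\bar a^{j'}$, induction shows that $h_X$ is a homogeneous polynomial in $a,\bar a$ of degree $2^k$. By construction,

$$\partial_\theta h_X+h_X=B_X,$$

where $B_X$ is evaluated at $z=a$, $w=h$.

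Let $D=2^{2L-2}$ and $\sigma_*=\mathrm{Re}\langle g_L\rangle$. The polynomial $\mathrm{Re}\,h_*-\sigma_*\rho^D$ has zero angular mean. It therefore equals $\partial_\theta\chi$ for a real homogeneous polynomial $\chi$ of degree $D$ with zero angular mean. Substitute

$$z=a(1+\chi),\qquad w=h(a,\bar a),\qquad\dot a=ia+\sigma_*|a|^Da. \tag{17}$$

Then

$$\dot z=iz+a\bigl(\sigma_*\rho^D+\partial_\theta\chi\bigr)+O(\rho^{2D+1})=iz+z\,\mathrm{Re}\,h_*+O(\rho^{2D+1}).$$

Likewise, $\dot w_X=\partial_\theta h_X+O(\rho^{D+2})$, and replacing $a$ by $z$ changes the first-layer forms only by $O(\rho^{D+2})$. Thus Eq. (17) satisfies Eq. (2) through order $D+1$.

It also satisfies the normalization, because $a\chi$ has no term $|a|^{2k}a$. By uniqueness in Eq. (3), it gives the amplitude equation through that order. All lower nonlinear coefficients vanish exactly. If $\sigma_*\ne0$, then $q=D$ and $\sigma=\sigma_*$.

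### 3.4 Hopf Bifurcation

Apply Section 3.3 to the program of Section 3.2. By Eq. (13), $\sigma$ is within $1/8$ of $-1$ for a true formula, and within $1/8$ of $+1$ for a false one. The system is constructed in polynomial time. Its dimension exceeds the number of layers, so $q<2^n$.

Conversely, given a bound $Q$, Theorem 1 lets us inspect the coefficients of $|a|^{2k}a$ for $2k\le Q$ one at a time, reusing the same memory.

**Theorem 4.** *Given a polynomial system at a Hopf point and an integer $Q$ in binary, deciding whether $q\le Q$ and $\sigma<0$ is PSPACE-complete. It remains so under all of the following restrictions:*

- *the system is quadratic and has the Jacobian (16);*
- *its coefficients are ratios of integers of size $O(n)$;*
- *the order $q<2^n$ is supplied, and $\sigma$ is within $1/8$ of $\pm1$.*

*In particular, deciding asymptotic stability at a Hopf point is PSPACE-hard.*

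Adding $pz$ to the first equation of (15) makes the critical eigenvalues cross the imaginary axis transversally. The bifurcation is then supercritical exactly when the formula is true.

Theorem 4 also limits arithmetic algorithms. If Theorem 2 had an analogue at Hopf points, polynomial time with a PosSLP oracle would contain PSPACE. The counting hierarchy would then equal PSPACE.

## 4. Examples

### 4.1 Monotonic Bifurcation in the Lorenz Model

At the onset of convection, with Prandtl number $P>0$ and $b>0$, Eq. (7) reads

$$P(y-x)=\gamma,\qquad x-y-xz=\gamma,\qquad xy-bz=0,\qquad x+Py=(1+P)a.$$

Newton's method commutes with the scaling of Section 2.3, so we may use these variables. The first step gives $x=y=a$ and $z=\gamma=0$. The second gives

$$\gamma=-\frac{P(1+P)\,a^3}{b(1+P)^2+(1-P)a^2}.$$

Two steps suffice for $Q=2$. Hence $q=2$ and $\sigma=-P/[b(1+P)]$, which recovers the known stability at onset.

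### 4.2 A Chain of Maximal Codimension

For the system

$$\dot a=-w_{n-1}^d,\qquad\dot w_1=-w_1+a^d,\qquad\dot w_j=-w_j+w_{j-1}^d\quad(2\le j<n),$$

we find $\gamma=-a^{d^n}$, so Eq. (8) is sharp. With $d=3$ and $n=30$, the multiscale expansion passes through about $2\times10^{14}$ time scales before the first nonzero term appears. Theorem 2 requires 48 Newton steps, for this or any other cubic system of that dimension.

## 5. Conclusion

The two bifurcations, which the multiscale method treats alike, have different computational costs. At a monotonic point the damped variables perform only arithmetic, and stability is equivalent to PosSLP. At a Hopf point they also average over a hierarchy of harmonics, and this is enough for any computation in polynomial space.

The gain in Theorem 1 is in memory and parallel time, not in total sequential time. We have not obtained a Hopf analogue of the stopping rule (8). Such a rule would give an effective solution of Poincaré's center problem. Without a bound on the order, we therefore claim only hardness for the Hopf stability problem.
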